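\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\RP}{\mathbb{RP}^{d-1}}
\newcommand{\id}{\mathrm{id}}

\title{Arbitrary dynamics for autonomous/periodic spatially homogeneous parabolic equations on every domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the scalar equation
\[
u_t=\Delta u+f(t,u,\nabla u),\quad t>0,\ x\in\Omega,
\]
where $\Omega$ is any given flat torus or bounded smooth domain of dimension $d\ge2$, with Dirichlet or Neumann boundary condition. On the circle, the non-wandering points of such equations are equilibria, periodic points and rotating waves. We show that no such classification holds on any $\Omega$ of higher dimension. In the autonomous case, a $C^1$-dense set of vector fields in every dimension is realized on invariant manifolds. In the periodic case, with any prescribed period and with $f=f(t,u)$, every diffeomorphism of a closed manifold is approximately realized up to a compact fibre of dimension $2d-1$. In particular, $u_t=\Delta u+f(t,u)$ and $u_t=\Delta u+f(u,|\nabla u|^2)$ can have arbitrarily large topological entropy on every $\Omega$.
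\end{abstract}

\section{Introduction}

The non-wandering set of a dissipative system carries its recurrent orbits, its invariant measures and its entropy. For a given class of equations, one would therefore like either to classify the non-wandering points or to know that this is impossible. We study this alternative for the spatially homogeneous equation
\begin{equation}\label{eq}
u_t=\Delta u+f(t,u,\nabla u),\quad t>0,\ x\in\Omega.
\end{equation}
Here $\Omega$ is a $d$-dimensional flat torus, or a bounded $C^\infty$ domain in $\R^d$ with the homogeneous Dirichlet or Neumann condition. We consider the two cases
\begin{equation}\label{aut}
f=f(u,\nabla u)
\end{equation}
and
\begin{equation}\label{per}
f=f(t,u),\qquad f(t+T,u)=f(t,u).
\end{equation}

When $\Omega$ is a circle, there is a classification. The $\omega$-limit sets were described by Angenent and Fiedler \cite{AF} and Matano \cite{Ma} for autonomous $f$, and by Chen and Matano \cite{CM} and Sandstede and Fiedler \cite{SF} for periodic $f$. Shen, Wang and Zhou \cite{SWZ} proved that, if there is a global attractor, every non-wandering point is a fixed point of the semiflow (resp.\ the Poincar\'e map) or generates a rotating wave. Only fixed points occur when $f$ is even in $u_x$. Later, Su and Zhou \cite{SZ} obtained the Morse--Smale property in the periodic case under a hyperbolicity assumption. Cheng, Zhang and Zhou \cite{CZZ} proved that the entropy of autonomous equations on the circle is zero, even when $f$ depends on $x$.

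When $d\ge2$ and $f$ may depend on $x$, Pol\'a\v cik \cite{P95} showed that a dense set of vector fields in any dimension can be realized. Prizzi and Rybakowski \cite{PR} obtained realization results for $x$-dependent $f$ on arbitrary domains. The work closest to ours is the memoir of Dancer and Pol\'a\v cik \cite{DP}, which proves realization theorems for spatially homogeneous Dirichlet problems. There the domain is constructed together with the nonlinearity. See \cite{P02} for a survey.

To our knowledge, this leaves open the setting of \cite{SWZ}, in which $\Omega$ is given and $f$ is independent of $x$. The usual method needs an equilibrium with a large center space. At a constant equilibrium of $\Delta u+f(u)=0$ that space is an eigenspace of the Laplacian, and on most domains it is at most one-dimensional.

From now on $d\ge2$ and $\Omega$ is arbitrary but fixed. The phase space $X$ consists of the functions in $C^1(\overline\Omega)$ that satisfy the boundary condition. We call $f$ {\it admissible} if it is $C^\infty$ and, for some $c>0$, $f+cu$ is bounded with all its derivatives. In that case \eqref{eq} has a compact global attractor. We prove the following.

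\begin{itemize}
\item (see {\bf Theorem \ref{thmA}}) {\it Every $C^1$ vector field on a ball of any dimension has an arbitrarily $C^1$-small perturbation which, up to a constant time scale, is realized on a locally invariant manifold of \eqref{eq}+\eqref{aut} for some admissible $f$.}

\item (see {\bf Theorem \ref{thmB}}) {\it Let $T>0$ and let $G$ be a diffeomorphism of a closed manifold $N$. For some admissible $f$, the Poincar\'e map of \eqref{eq}+\eqref{per} has a forward or backward invariant manifold diffeomorphic to $N\times\RP\times\overline\Omega$, on which it is arbitrarily close to $G\times\id$. If $G$ is the time-one map of a flow, one may instead take $f=f(u,|\nabla u|^2)$.}

\item (see {\bf Corollary \ref{cor}}) {\it On every $\Omega$, both $u_t=\Delta u+f(t,u)$ and $u_t=\Delta u+f(u,|\nabla u|^2)$ can have arbitrarily large topological entropy.}
\end{itemize}

On the circle, the last two equations have no non-wandering points other than fixed points. So the theorems of \cite{SWZ} fail on every torus and every domain of dimension greater than one, even in the reflection symmetric case.

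The proofs use a small sign-changing radial equilibrium whose linearization has a large kernel of spherical harmonics. This equilibrium supplies the missing dependence on $x$. A perturbation of $f$ concentrated near one of its critical values acts, to leading order, on a single sphere. Near its maximum, $(u,\nabla u)$ determines $x$. The domain enters only through a weak force on the center of the equilibrium.

Several techniques are borrowed. Realization on a center manifold by means of an independence condition is the method of \cite{P95,DP}. Conjugating and averaging controls is standard in geometric control theory \cite{JK}. The projection of a spike onto the boundary condition and the reduction to its position follow the ideas of \cite{NW,BLZ}.

Section 2 collects the tools. Sections 3 and 4 treat the autonomous and the periodic case, and Section 5 comments on the scope of the results. The radial equilibrium is constructed in the Appendix.

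\section{Preliminaries}

We first recall three invariant manifold theorems. We then introduce the radial equilibrium, describe how homogeneous perturbations act on its kernel, and place it in a dilated copy of $\Omega$.

\subsection{Invariant manifolds}

The following statements are standard. See \cite{HPS,BLZ} for (i) and (ii), where \cite{BLZ} covers non-compact manifolds, and \cite{He,VI} for (iii).

\begin{lem}\label{IM}
\begin{itemize}
\item[{\rm(i)}] Let $c,y$ range over Euclidean spaces and $h$ over a Banach space, and let $B$ be linear with $\|B^{-1}\|\le1/2$. There is an absolute constant $\varepsilon_1>0$ with the following property. If a map on $\{|y|\le1,\ \|h\|\le1\}$ is $\varepsilon_1$-close in $C^1$ to $(c,y,h)\mapsto(c+c^0,By,0)$, then its full orbits in that set fill a $C^1$ graph $(y,h)=\sigma(c)$ with $\|D\sigma\|\le1$.

\item[{\rm(ii)}] Let $\Sigma$ be a closed $C^2$ normally hyperbolic invariant manifold of a smooth local diffeomorphism $\Phi$ of a Euclidean space. Let $K$ be a neighborhood of $\Sigma$ and $l\ge0$. Every map uniformly $C^1$-close to $\Phi\times\id$ on $K\times\R^l$ has a locally unique invariant manifold uniformly $C^1$-close to $\Sigma\times\R^l$. It acts there as a diffeomorphism $C^1$-close to $\Phi|_\Sigma\times\id$.

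\item[{\rm(iii)}] Let $\bar A$ be $\Delta$ plus a smooth first order operator. Suppose its only spectrum on $i\R$ is the semisimple eigenvalue $0$, with spectral projection $Q$. Let $B\subset\ker\bar A$ be a ball, and let $\mathcal N$ map a fixed neighborhood of $\overline B$ in $X$ to $C(\overline\Omega)$. If $\|\mathcal N\|_{C^1}$ is small, there is $\sigma:B\to\ker Q$ with $\|\sigma\|_{C^1}\le C\|\mathcal N\|_{C^1}$ such that $w=v+\sigma(v)$ solves $w_t=\bar Aw+\mathcal N(w)$ whenever $\dot v=Q\mathcal N(v+\sigma(v))$.
\end{itemize}
\end{lem}

\subsection{A radial equilibrium with a large kernel}

Write $x=r\theta$ with $\theta\in S^{d-1}$. Let $\Gamma$ be the decaying fundamental solution of $1-\Delta$ on $\R^d$. For a radial function $U$, put
\[
\ell v=U'\,\p_rv-U''v,\qquad\text{so that}\quad \ell\,\p_iU=0.
\]
The next lemma is proved in the Appendix.

\begin{lem}\label{profile}
For every $n\ge0$ there are $\beta\in C_c^\infty(\R)$, vanishing on $[-1,1]$, and a smooth radial solution of $\Delta U-U+\beta(U)=0$ on $\R^d$, equal to a nonzero multiple of $\Gamma$ for large $r$, with the following properties.
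\begin{itemize}
\item[{\rm(a)}] $U'$ has exactly $n+1$ zeros $r_0<\dots<r_n$ in $(0,\infty)$.

\item[{\rm(b)}] The kernel of $A=\Delta-1+\beta'(U)$ in $L^2(\R^d)$ is
\[
V=V^t\oplus E,\qquad V^t=\operatorname{span}\{\p_1U,\dots,\p_dU\},\qquad E=\bigoplus_{j=0}^n\varphi_j(r)H_j.
\]
Here $\int\varphi_j^2r^{d-1}dr=1$, and $H_j$ is the space of spherical harmonics of degree $m_j$. The degrees $0<m_0<\dots<m_n$ are even, and $2m_0$ divides $m_j$ for $j\ge1$.

\item[{\rm(c)}] The matrix $(\varphi_j(r_k)^2)_{j,k}$ is invertible, and $\varphi_j(r_n)>0$ for all $j$.

\item[{\rm(d)}] There is an open interval $I\subset(0,r_0)$ on which $U>1$ and $U'<0$, and the values in $U(I)$ are taken at no other radius. For each $q\ge0$, the functions $\varphi_j\prod_i(\ell\varphi_i)^{\alpha_i}$, where $0\le j\le n$ and $|\alpha|=q$, are linearly independent on $I$.
\end{itemize}
\end{lem}

Put $f_0(u)=-u+\beta(u)$ and $u_k=U(r_k)$. The energy
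\begin{equation}\label{energy}
\mathcal H(r)=\tfrac12U'(r)^2+\int_0^{U(r)}f_0=(d-1)\int_r^\infty U'(s)^2\,\frac{ds}s
\end{equation}
decreases strictly to $0$. Hence $|u_k|>1$, and the only critical points of $U$ at level $u_k$ are those with $r=r_k$. Also $U''(r_k)\ne0$, since $U$ is not constant.

Fix a ball $B_0=\{r\le R_0\}$ outside which $|U|<1/2$. We identify $z=(z_0,\dots,z_n)\in\bigoplus H_j$ with $\sum\varphi_jz_j\in E$. Let $\Pi:L^2(\R^d)\to V$ and $\Pi_j:L^2(S^{d-1})\to H_j$ be the orthogonal projections. Note that the elements of $E$ are even in $x$ and those of $V^t$ are odd.

\subsection{Homogeneous perturbations acting on the kernel}

We use two types of nonlinearities $g_\delta$, where $\delta>0$ is small.

{\it Type I.} For $\tilde g\in C_c^\infty(\R)$ and $c\ne0$, let $\hat g(v)=-\frac c\pi\int_\R\tilde g'(v+ct^2)\,dt$. Integration in polar coordinates gives $\int_\R\hat g(v+ct^2)\,dt=\tilde g(v)$. The function $\hat g$ vanishes for $cv\gg0$. Cutting it off for $cv\ll0$ does not change this identity on a given bounded interval.

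Thus, given polynomials $g_k(\tau,v)$ in $v$ with smooth $1$-periodic coefficients, $0\le k\le n$, there are smooth $1$-periodic functions $\hat g_k$, compactly supported in $v$, such that
\begin{equation}\label{abel}
\int_\R\hat g_k\big(\tau,v+\tfrac12U''(r_k)t^2\big)\,dt=g_k(\tau,v)
\end{equation}
on any prescribed bounded interval. We define a nonlinearity and a vector field on $E$ by
\begin{equation}\label{typeI}
g_\delta=\delta^{-1/2}\sum_kr_k^{1-d}\,\hat g_k\Big(\tau,\frac{u-u_k}\delta\Big),\qquad
\cX=\sum_{j,k}\varphi_j(r_k)\,\Pi_jg_k\Big(\tau,\sum_i\varphi_i(r_k)z_i\Big)\p_{z_j}.
\end{equation}

{\it Type II.} Let $\cO=\{x:|x|\in I\}$ and let $\varrho$ be the inverse of $U|_I$. For $u\in U(I)$ and $\mathsf p\in\R^d\setminus\{0\}$, put
\[
\mathsf x(u,\mathsf p)=-\varrho(u)\frac{\mathsf p}{|\mathsf p|},\qquad
\mathsf s(u,\mathsf p)=\tfrac12\big(|\mathsf p|^2-U'(\varrho(u))^2\big).
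\]
At $(U,\nabla U)$ we have $\mathsf x=x$ and $\mathsf s=0$, and the linearization of $\mathsf s$ is $\ell$. For $g\in C_c^\infty(\cO\times\R)$, let $g_\delta=g(\mathsf x,\mathsf s/\delta)$, extended by zero. This is a smooth function of $(u,\mathsf p)$ when $\delta$ is small.

If $g$ is radial in $x$, then $g_\delta$ depends only on $(u,|\mathsf p|^2)$. Suppose also that $g=\sum_qa_q(r)s^q$ on a large interval of values of $s$. We then associate with $g$ the vector field
\begin{equation}\label{typeII}
\cX=\sum_{j,\alpha}\frac{|\alpha|!}{\alpha!}\Big(\int_Ia_{|\alpha|}\,\varphi_j\prod_i(\ell\varphi_i)^{\alpha_i}\,r^{d-1}dr\Big)\Pi_j(z^\alpha)\,\p_{z_j}.
\end{equation}

For either type, set $\cG_\delta(\tau,w)=g_\delta(\tau,U+\delta w,\nabla U+\delta\nabla w)$.

\begin{lem}\label{act}
Let $\delta\to0$, and let $w$ range over a bounded subset of $C^1(B_0)$.
\begin{itemize}
\item[{\rm(a)}] $\cG_\delta$ and its first two derivatives in $(\tau,w)$ are $O(\delta^{-1/2})$ in $L^\infty$ and $O(1)$ in $L^1$.
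\item[{\rm(b)}] For type II, $\cG_\delta(w)=g(\cdot,\ell w)+O(\delta)$ in $L^\infty$, together with its derivative in $w$.
\item[{\rm(c)}] For type I and for radial type II, $\cG_\delta(\tau,w)$ is even when $w$ is even. Given a ball in $E$, choose the intervals above large enough. Then $\Pi\cG_\delta(\tau,v+z)\to\cX(\tau,z)$ in $C^1$, for $z$ in that ball and bounded $v\in V^t$.
\end{itemize}
\end{lem}

\begin{proof}
For type II, use Taylor's formula and $\ell V^t=0$. The $V^t$-component in (c) vanishes by parity.

For type I, $\cG_\delta$ is supported in $\bigcup_k\{|U-u_k|\le C\delta\}$. This set consists of shells of width $O(\delta^{1/2})$ around the radii $r_k$ and finitely many shells of width $O(\delta)$. This proves (a), and shows that the thinner shells contribute $O(\delta^{1/2})$ to $\Pi\cG_\delta$. On the wider shells, substitute $r=r_k+\delta^{1/2}t$ and apply \eqref{abel} and its derivatives. Since the elements of $V^t$ vanish at $r=r_k$, we obtain (c).
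\end{proof}

\subsection{Zonal harmonics}

Fix $\theta_0\in S^{d-1}$. Let $Z_j\in H_j$ be the unique element that is invariant under the stabilizer of $\theta_0$ in $O(d)$ and has $Z_j(\theta_0)=1$. Recall that $\langle Y,Z_j\rangle=\|Z_j\|^2Y(\theta_0)$ for $Y\in H_j$.

For an even integer $p$, define symmetric operators on $H_j$ by $K_jY=\Pi_j(Z_0^pY)$. By invariance, $K_jZ_j=\lambda_jZ_j$ for some $\lambda_j$.

\begin{lem}\label{zonal}
The orbit $O(d)Z_0$ is diffeomorphic to $\RP$, and the stabilizer of $Z_0$ fixes every $Z_j$. Given finitely many multi-indices $\alpha$ with $\alpha_0=0$, the following hold for all large even $p$.
\begin{itemize}
\item[{\rm(a)}] $K_j-\lambda_j$ is negative definite on $Z_j^\perp\subset H_j$.
\item[{\rm(b)}] The kernel of $(p+1)K_0-\lambda_0$ is the tangent space to $O(d)Z_0$ at $Z_0$.
\item[{\rm(c)}] For $j\ge1$, $\Pi_j(Z_0^p\prod_iZ_i^{\alpha_i})$ is a positive multiple of $Z_j$.
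\end{itemize}
\end{lem}

\begin{proof}
For $d\ge3$, $|Z_0|$ attains its maximum $1$ only at $\pm\theta_0$, and these maxima are nondegenerate. For $d=2$, $Z_j=\cos m_j\theta$, and the maxima of $|Z_0|$ are the multiples of $\pi/m_0$. The first assertion follows.

At every maximum point, $Y\in H_j$ takes the value $Y(\theta_0)$ if $j\ge1$, and $\pm Y(\theta_0)$ if $j=0$. The probability measures $Z_0^p\,d\theta/\int Z_0^p$ concentrate at these points. This gives (c). It also gives $\langle K_jY,Y\rangle/\int Z_0^p\to Y(\theta_0)^2$, and hence (a).

The operator in (b) is the linearization of the equivariant equation $\Pi_0(z_0^{p+1})=\lambda_0z_0$ at $Z_0$. It therefore vanishes on the tangent space, and it has the eigenvalue $p\lambda_0>0$ on $Z_0$. If $d=2$, these span $H_0$. If $d\ge3$, any $Y$ orthogonal to both vanishes to second order at $\pm\theta_0$. Laplace's method then gives $\langle K_0Y,Y\rangle\le Cp^{-2}\lambda_0\|Y\|^2$, so the operator is negative definite on such $Y$.
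\end{proof}

\subsection{The equilibrium in a dilated domain}

We work on $D=L\Omega$. If $u$ solves \eqref{eq} on $D$ with nonlinearity $f$, then $u(L^2t,Lx)$ solves it on $\Omega$ with nonlinearity $L^2f(L^2t,u,\mathsf p/L)$.

Let $X_D$ be the phase space on $D$, normed by $\|w\|_{L^2}+\|w\|_{C^1}$. Rescaling the heat semigroup estimates on $\Omega$ gives, for $0<t\le1$ and uniformly in $L\ge1$,
\begin{equation}\label{heat}
\|e^{t\Delta}\|_{X_D\to X_D}\le C,\qquad
\|e^{t\Delta}\|_{L^2\cap L^\infty\to X_D}\le Ct^{-1/2},\qquad
\|e^{t\Delta}\|_{L^2\to L^\infty}\le Ct^{-d/4}.
\end{equation}
Local elliptic estimates are also uniform in $L$.

Let $R\to\infty$, $L\ge R^2$ and $\eta=e^{-2R}$. We write $\tO(\eta^c)$ for a quantity bounded by $\eta^{c-o(1)}$. Put $D_R=\{x\in D:\operatorname{dist}(x,\p D)\ge R\}$, with $D_R=D$ on a torus. Let $\chi$ be a radial cutoff with bounded derivatives, equal to $1$ for $r\le R-3$ and to $0$ for $r\ge R-2$. For $\xi\in D_{R-1}$ define
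\begin{gather*}
\chi_\xi v=(\chi v)(\cdot-\xi),\qquad U_\xi=(1-\Delta)^{-1}\chi_\xi\beta(U),\qquad e_\xi=U_\xi(\xi+\cdot)-U,\\
A_\xi=\Delta-1+\chi_\xi\beta'(U),\qquad W(\xi)=\tfrac12\int_DU_\xi\,\chi_\xi\beta(U).
\end{gather*}
Here $\Delta$ carries the boundary condition of $D$. By the symmetry of $(1-\Delta)^{-1}$,
\begin{equation}\label{force}
\p_iW(\xi)=\int_D\p_iU_\xi\;\chi_\xi\beta(U)=-\int\beta'(U)\,e_\xi\,\p_iU.
\end{equation}

The essential spectrum of $A$ is $(-\infty,-1]$. Let $V^u$ be the finite-dimensional span of the eigenfunctions of $A$ with positive eigenvalues. Choose $0<\gamma<1/2$ such that $0$ is the only point of the spectrum in $[-2\gamma,2\gamma]$. Define $\pi_\xi:L^2(D)\to V\oplus V^u$ by requiring $\chi_\xi\pi_\xi$ to be the orthogonal projection onto $\chi_\xi(V\oplus V^u)$.

Finally, let $c_*=\|\p_1U\|_{L^2}^{-2}$. Let $\kappa=-1$ in the Dirichlet case and $\kappa=1$ in the Neumann case.

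\begin{lem}\label{wall}
The following hold uniformly in $L\ge R^2$ and $\xi\in D_{R-1}$.
\begin{itemize}
\item[{\rm(a)}] $U_\xi-\chi_\xi U=\tO(\eta^{1/2})$ in $X_D$, and $e_\xi=\tO(\eta)$ in $C^3$ on every fixed ball. The same bounds hold for the first two derivatives in $\xi$.
\item[{\rm(b)}] $A_\xi\chi_\xi-\chi_\xi A=\tO(\eta^{1/2})$ as a map from $V\oplus V^u$ to $X_D$. If $\pi_\xi w=0$, then $\langle A_\xi w,w\rangle\le-\gamma\|w\|_{L^2}^2$.
\item[{\rm(c)}] Suppose $\operatorname{dist}(\xi,\p D)\le R+1$, and let $\nu_0$ be the outer normal at the nearest boundary point. Then $\kappa\,\nabla W(\xi)\cdot\nu_0\ge\eta^{1+o(1)}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $w$ satisfy the boundary condition and let $|\nabla\psi|\le a<1$. Integration by parts gives Agmon's estimate
\[
\|e^\psi w\|_{L^2}\le(1-a^2)^{-1}\|e^\psi(1-\Delta)w\|_{L^2}.
\]
For $w=U_\xi-\chi_\xi U$ we have $(1-\Delta)w=([\Delta,\chi]U)(\cdot-\xi)$. This function and its derivatives are $\tO(\eta^{1/2})$ and are supported in $R-3\le|x-\xi|\le R-2$. Take $\psi=a(R-|x-\xi|)_+$ with $a$ arbitrarily close to $1$, and apply local elliptic estimates. The derivatives in $\xi$ are treated in the same way.

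With $\psi=a|x-\xi|$, the same estimate also gives
\begin{equation}\label{decay}
|U_\xi(x)|+|\nabla U_\xi(x)|\le C_ae^{-a|x-\xi|}.
\end{equation}

(b) The elements of $V\oplus V^u$ and their derivatives are $O(e^{-r})$, which proves the first claim. Choose $\chi_1^2+\chi_2^2=1$ with $|\nabla\chi_i|\le C/R$, where $\chi_1=1$ for $|x-\xi|\le R/4$ and $\chi_1=0$ for $|x-\xi|\ge R/2$. After translating $\xi$ to $0$,
\[
\langle A_\xi w,w\rangle\le\langle A\chi_1w,\chi_1w\rangle-\|\chi_2w\|^2+CR^{-2}\|w\|^2.
\]
If $\pi_\xi w=0$, the projection of $\chi_1w$ on $V\oplus V^u$ is $o(1)\|w\|$. The second claim follows.

(c) Insert $\chi_\xi\beta(U)=U_\xi-\Delta U_\xi$ in \eqref{force} and integrate by parts. This yields the Pohozaev identity
\[
\nabla W(\xi)=\frac\kappa2\int_{\p D}\big(U_\xi^2+|\nabla U_\xi|^2\big)\nu.
\]
At boundary points with $|x-\xi|\le3R$ we have $\nu\cdot\nu_0\ge1/2$, because $R/L\to0$. By \eqref{decay}, the other points contribute $O(e^{-5R})$.

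It remains to bound the scalar integral from below. Let $\xi^*$ be the nearest boundary point plus $\nu_0$, and put $\Gamma^*=\Gamma(\cdot-\xi^*)$. By Green's formula,
\[
U(\xi^*-\xi)=\int_D\Gamma^*(U_\xi-\Delta U_\xi)=\int_{\p D}\big(U_\xi\,\p_\nu\Gamma^*-\Gamma^*\p_\nu U_\xi\big).
\]
The left side has modulus $\eta^{1/2+o(1)}$, while $\Gamma^*$ and $\nabla\Gamma^*$ are bounded in $L^2(\p D)$. By the Cauchy--Schwarz inequality, $\int_{\p D}(U_\xi^2+|\nabla U_\xi|^2)\ge\eta^{1+o(1)}$.
\end{proof}

\section{The autonomous case}

The main result of this section is the following.

\begin{thm}\label{thmA}
Let $B\subset\R^k$ be a closed ball, $Y\in C^1(B,\R^k)$ and $\varepsilon_0>0$. There are an admissible $f=f(u,\nabla u)$, a $C^1$ embedding $\Theta:B\to X$, a constant $c>0$ and a vector field $\widetilde Y$ with $\|\widetilde Y-Y\|_{C^1}<\varepsilon_0$, such that $\Theta$ maps the solutions of $\dot y=c\widetilde Y(y)$ in $B$ to solutions of \eqref{eq}.
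\end{thm}

By structural stability, every compact hyperbolic set of a flow on $\R^k$ therefore occurs in the global attractor of some equation \eqref{eq}+\eqref{aut} on $\Omega$, up to orbit equivalence.

We apply Lemma \ref{profile} with $n=k-1$ and identify $\R^k$ with $Z=\operatorname{span}\{\varphi_jZ_j\}\subset E$. Two lemmas precede the proof.

\begin{lem}\label{onto}
Every homogeneous polynomial map $Z\to V$ of degree $q\ge0$ has the form $v\mapsto\Pi\big(a\,(\ell v)^q\big)$ for some $a\in C_c^\infty(\cO)$. If the map takes values in $E$, then $a$ can be chosen even.
\end{lem}

\begin{proof}
By duality, it suffices to show that a relation
\[
\sum_{|\alpha|=q}\Big(U'Y_\alpha+\sum_j\varphi_jY_{j\alpha}\Big)\prod_i(\ell\varphi_i)^{\alpha_i}Z_i^{\alpha_i}=0\quad\text{on }\cO,
\]
with $Y_\alpha$ linear in $\theta$ and $Y_{j\alpha}\in H_j$, is trivial. Its odd and even parts vanish separately. Applying Lemma \ref{profile}(d) for each fixed $\theta$, we get $Y_\alpha\prod Z_i^{\alpha_i}=Y_{j\alpha}\prod Z_i^{\alpha_i}=0$. By analyticity, $Y_\alpha=Y_{j\alpha}=0$. For the last assertion, replace $a$ by its even part.
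\end{proof}

On a torus, for the rest of this section, we restrict \eqref{eq} to even functions of $x$, take all nonlinearities even in $\nabla u$, and replace $V$ by $E$. Everything concerning $V^t$ is then to be omitted.

\begin{lem}\label{exact}
Let $L=R^2$, with $R$ large. After a translation of $D$, there are an admissible $\bar f(u,\nabla u)$ and an equilibrium $\bar u$ on $D$, with $\bar u=U$ on $B_0$ and $|\bar u|<1$ elsewhere. The linearization $\bar A$ at $\bar u$ has a spectral projection $\bar P$, and there is an isomorphism $\iota:V\to\operatorname{range}\bar P$, such that:
\begin{itemize}
\item[{\rm(a)}] the only eigenvalue of $\bar A$ on $i\R$ is $0$, it is semisimple, and $\ker\bar A=\iota Z$;
\item[{\rm(b)}] as $R\to\infty$, $\iota v\to v$ in $C^1(B_0)$ for $v\in Z$, and $\iota^{-1}\bar P\to\Pi$ in norm on $L^2(B_0)$.
\end{itemize}
\end{lem}

\begin{proof}
{\it Step 1: the center.} On a torus take $\xi=0$. Otherwise let $\eta'=\eta^{1+o(1)}$ be the lower bound in Lemma \ref{wall}(c), and fix $\xi_1\in D$. The function
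\[
\kappa W(\xi)-\frac{\eta'}{4\operatorname{diam}D}\,|\xi-\xi_1|^2
\]
has positive outer normal derivative on $\p D_R$. So its minimum on $D_R$ is attained at an interior point $\xi$. Since $\operatorname{diam}D=O(R^2)$,
\begin{equation}\label{hess}
\kappa\,D^2W(\xi)\ge\eta^{1+o(1)}\,\mathrm{Id}.
\end{equation}
Translate $D$ so that $\xi=0$.

{\it Step 2: the equilibrium.} Let $\chi^0$ be a fixed radial cutoff, equal to $1$ for $r\le R_0+1$ and to $0$ for $r\ge R_0+2$. Put $\bar u=U_\xi-\chi^0e_\xi$. The residual
\[
\Delta\bar u+f_0(\bar u)=-[\Delta,\chi^0]e_\xi
\]
is $\tO(\eta)$ in $C^1$ and is supported in $S'=\{R_0+1\le r\le R_0+2\}$.

The map $x\mapsto(U,\nabla U)$ embeds $S=\{R_0\le r\le R_0+3\}$. By \eqref{energy}, the image of $S'$ has positive distance from the image of $\R^d\setminus S$. By Lemma \ref{wall}(a), both facts hold uniformly in $R$ for $(\bar u,\nabla\bar u)$ on $D$. Hence the residual equals $\psi(\bar u,\nabla\bar u)$ for some $\psi\in C_c^\infty(\R^{1+d})$ with $\|\psi\|_{C^1}=\tO(\eta)$.

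For $a\in C_c^\infty(\cO)$, let
\[
\bar f=f_0-\psi+a(\mathsf x)\,\mathsf s,
\]
where the last term is cut off outside a small neighborhood of $\mathsf s=0$. Then $\bar u$ is an equilibrium for every $a$. The linearization is $\bar A=A_\xi+\mathcal E+a\ell$, where $\mathcal E$ is a first order operator with coefficients $\tO(\eta)$ supported in $S$.

Let $M_1=\bigoplus_j(K_j-\lambda_j)$ on $E$, with $p$ as in Lemma \ref{zonal}. It vanishes on $Z$ and is negative definite on $Z^\perp\subset E$. By Lemma \ref{profile}(d), choose $b_j\in C_c^\infty(I)$ with $\int b_j\varphi_i\,\ell\varphi_l\,r^{d-1}dr=\delta_{ij}\delta_{jl}$. The even function $a_1=\sum_jb_j(r)(Z_0^p-\lambda_j)$ then satisfies $\Pi(a_1\ell v)=M_1v$ for $v\in E$.

From now on $a$ ranges over a fixed finite-dimensional space containing $a_1$. By Lemma \ref{onto}, we may choose this space so that $a\mapsto\Pi a\ell|_Z$ maps it onto $\operatorname{Hom}(Z,V)$.

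{\it Step 3: reduction to a matrix.} By Lemma \ref{wall}(b), the spectrum of the self-adjoint operator $A_\xi$ in $[-3\gamma/4,3\gamma/4]$ consists of $\dim V$ eigenvalues of size $\tO(\eta^{1/2})$. Their eigenspace is $\tO(\eta^{1/2})$-close to $\chi_\xi V$. The resolvent is uniformly bounded from $L^2$ to $H^1$ on the circle $|\lambda|=\gamma/2$ and on the part of $i\R$ outside it.

By a Neumann series, the same resolvent bound holds for $\bar A$ when $|a|$ is less than a constant independent of $R$. Let $\bar P$ be the spectral projection of $\bar A$ for this circle. It is analytic in $a$, and it is within $O(|a|)+\tO(\eta^{1/2})$ of the orthogonal projection onto $\chi_\xi V$.

Put $k_j=(\p_{\xi_j}+\p_{x_j})U_\xi$ and $v_j=\p_j\bar u-k_j$. Then $(1-\Delta)k_j=0$, and $k_j=\p_{\xi_j}e_\xi$ on fixed balls. Moreover,
\[
v_j=-\p_{\xi_j}U_\xi-\p_j(\chi^0e_\xi)
\]
satisfies the boundary condition and equals $\chi_\xi\p_jU+\tO(\eta^{1/2})$. Define $\iota v=\bar P\chi_\xi v$ for $v\in E$, and $\iota\,\p_jU=\bar Pv_j$.

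Let $M(a)=\iota^{-1}\bar A\iota$. Since $\bar A$ commutes with $\bar P$,
\begin{equation}\label{Ma}
M(a)|_E=\Pi a\ell|_E+O(|a|^2)+\tO(\eta^{1/2}).
\end{equation}
The derivative of the remainder in $a$ is $O(|a|)+\tO(\eta^{1/2})$.

On $V^t$ we have a sharper estimate. As $\bar f$ does not depend on $x$, the function $\p_j\bar u$ solves the linearized differential equation. Therefore $\bar Av_j=-(\beta'(U)+\mathcal E+a\ell)k_j$, and so $M(a)|_{V^t}=\tO(\eta)$. Differentiating \eqref{force} in $\xi$, we find that the $V^t\to V^t$ block of $M(a)$ is
\[
c_*D^2W+\tO\big(\eta|a|+\eta^{3/2}\big).
\]

{\it Step 4: the choice of $a$.} By \eqref{Ma}, $M(\eta^{1/4}a_1)|_Z=\tO(\eta^{1/2})$. The map $a\mapsto M(a)|_Z$ is a submersion near $0$, uniformly in $R$. Hence there is $a=\eta^{1/4}a_1+\tO(\eta^{1/2})$ with $M(a)|_Z=0$. The map induced on $V/Z\cong V^t\oplus Z^\perp$ is
\[
\begin{pmatrix}
c_*D^2W+\tO(\eta^{5/4})&\tO(\eta^{1/2})\\
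\tO(\eta)&\eta^{1/4}M_1+\tO(\eta^{1/2})
\end{pmatrix}.
\]
Subtract any $\lambda\in i\R$. The lower right block then has an inverse of norm $O(\eta^{-1/4})$. Its Schur complement is $c_*D^2W-\lambda+\tO(\eta^{5/4})$, which is invertible by \eqref{hess}. Thus the induced map has no eigenvalue on $i\R$, and (a) follows. Since $a\to0$, assertion (b) follows from Step 3 and interior elliptic estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We may assume that $Y$ is a polynomial. Surjectivity onto a finite-dimensional space is an open condition. So, by Lemmas \ref{onto} and \ref{exact}(b), for a fixed large $R$ there is a finite sum $g(x,s)=\sum_qa_q(x)s^q$, with $a_q\in C_c^\infty(\cO)$, such that
\[
\bar P\,g(\cdot,\ell\iota v)=\iota Y(v),\qquad v\in Z.
\]
Cut $g$ off for large $|s|$, and let $g_\delta$ be the corresponding function of type II. Take $f=\bar f+\e\delta g_\delta$ with $\delta=\e^2$. By Lemma \ref{act}(b), the substitution $u=\bar u+\delta w$ gives
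\[
w_t=\bar Aw+\e\,g(\cdot,\ell w)+O(\e^2),
\]
where the remainder is estimated in $C^1$ on bounded sets of $w$.

Apply Lemma \ref{IM}(iii). We have $Q=Q\bar P$, and $Q$ is the identity on $\iota Z$. The reduced equation on $B$ is therefore $\dot v=\e Y(v)+O(\e^2)$ in $C^1$. Take $\e$ small and rescale from $D$ to $\Omega$.
\end{proof}

\section{The time periodic case}

A nonlinearity $f(t,u)$ cannot detect directions, so the correction $\psi$ of Section 3 is no longer available. Instead we keep the center and the axis of the solution as variables. The same argument applies to $f(u,|\nabla u|^2)$, and we treat both classes together. Let $P$ denote the time $T$-map of \eqref{eq}.

By a {\it fibre} we mean a Riemannian product $F=\RP\times\cD$ of the following kind. If $\Omega$ is a domain, $\cD$ is a dilated copy of $\{x\in\Omega:\operatorname{dist}(x,\p\Omega)\ge\rho\}$, with $\rho>0$ so small that $\cD$ is diffeomorphic to $\overline\Omega$. If $\Omega$ is a torus, $\cD$ is a dilated copy of $\Omega$.

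\begin{thm}\label{thmB}
Let $T>0$ and $\varepsilon_0>0$, and let $G$ be a smooth diffeomorphism of a closed manifold $N$. There are an admissible $T$-periodic $f=f(t,u)$, a fibre $F$ and a $C^1$ embedding $\Theta:N\times F\to X$, with image $\cM$, such that the following hold.
\begin{itemize}
\item[{\rm(i)}] On a torus $P\cM=\cM$, and in the Dirichlet case $P\cM\subset\cM$. In both cases $\Theta^{-1}P\Theta$ is $\varepsilon_0$-close to $G\times\id$ in $C^1$.
\item[{\rm(ii)}] In the Neumann case $P\cM\supset\cM$, and $\Theta^{-1}P^{-1}\Theta$ is $\varepsilon_0$-close to $G^{-1}\times\id$ in $C^1$.
\item[{\rm(iii)}] Suppose that $0\in\Omega$ and that $\Omega$ is invariant under each reflection $x_i\mapsto-x_i$. Then $\Theta(N\times\{q_0\})$ is invariant for some $q_0\in F$.
\end{itemize}
If $G$ is the time-one map of a smooth vector field, the same conclusions hold for some admissible autonomous $f=f(u,|\nabla u|^2)$.
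\end{thm}

We need three lemmas. Embed $N$ in $\R^k$ with $k=2\dim N+3$, and apply Lemma \ref{profile} with $n=2k$. For even $p$, consider the following $O(d)$-equivariant vector fields on $E$:
\begin{equation}\label{fields}
z_j\p_{z_j},\qquad
\cX_*=\sum_{j=0}^nc_j\,\Pi_j(z_0^pz_j)\,\p_{z_j},\qquad
\cX_{j\alpha}=\Pi_j(z_0^pz^\alpha)\,\p_{z_j}\quad(j\ge1,\ \alpha_0=\alpha_j=0).
\end{equation}
Here $c_0=\varphi_0(r_n)^2$, and $c_j=(p+1)\varphi_j(r_n)^2$ for $j\ge1$.

\begin{lem}\label{model}
For some $p$, there is a finite linear combination of the fields \eqref{fields}, with smooth $1$-periodic coefficients, whose time-one map $\Phi$ has a normally hyperbolic invariant $C^2$ manifold $\Sigma\cong N\times\RP$. On $\Sigma$ we have $\Phi=\widetilde G\times\id$, with $\widetilde G$ as $C^1$-close to $G$ as we wish, and $O(d)$ acts only on the second factor. If $G$ is the time-one map of a vector field, the coefficients can be chosen constant.
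\end{lem}

\begin{proof}
The inclusion of $N$ in $\R^k$ and its composition with $G$ are isotopic embeddings. Extend the isotopy to $\R^k$, and precede it by a strong contraction along the normals of $N$. We obtain a $1$-periodic field $Y(\tau,y)$ whose time-one map equals $G$ on $N$ and contracts strongly in the normal directions. If $G$ comes from a vector field, we instead extend that field and add a normal contraction, so that $Y$ is autonomous.

After a $C^2$-small change near the relevant compact set, $Y$ is a polynomial in $y$. The invariant manifold persists as a $C^2$ manifold, on which the map is $\widetilde G$. We still call it $N$.

Now consider, on $\R^n=\R^k\times\R^k$,
\begin{equation}\label{double}
\dot y=Y(\tau,y')+\Lambda(y'-y),\qquad \dot y'=Y(\tau,y)+\Lambda(y-y').
\end{equation}
The diagonal is invariant and carries the field $Y$. For large $\Lambda$, the diagonal copy of $N$ is normally attracting. Relabel the coordinates as $y_1,\dots,y_n$. The $j$th component of \eqref{double} is $-\Lambda y_j$ plus a polynomial independent of $y_j$.

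Choose $p$ by Lemma \ref{zonal} for the monomials that occur. The affine space
\[
S=\{(Z_0,y_1Z_1,\dots,y_nZ_n):y\in\R^n\}
\]
is invariant under $\cX_{j\alpha}$, which restricts to a positive multiple of $y^\alpha\p_{y_j}$. Hence some combination $\cX_1$ of the fields $\cX_{j\alpha}$ and $z_j\p_{z_j}$, $j\ge1$, restricts to \eqref{double}. The field $\cX_0=\cX_*-\sum_jc_j\lambda_jz_j\p_{z_j}$ vanishes on $S$.

Let $\Phi$ be the time-one map of $\cX_1+\Lambda'\cX_0$, and let $\Sigma$ be the $O(d)$-orbit of the copy of $N$ in $S$. By Lemma \ref{zonal}, $\Sigma\cong N\times\RP$ and $\Phi|_\Sigma=\widetilde G\times\id$.

The equation for $z_0$ involves only $z_0$, and $S$ is invariant. So the variational equation along $N\subset S$ is block triangular. Its diagonal blocks are
\[
\Lambda'c_0\big((p+1)K_0-\lambda_0\big)\ \text{ on }H_0,\qquad
\Lambda'\bigoplus_{j\ge1}c_j(K_j-\lambda_j)+O(1)\ \text{ on }\bigoplus_{j\ge1}Z_j^\perp,
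\]
and the variational equation of \eqref{double}. By Lemma \ref{zonal}(a),(b), the first two blocks expand or contract at rates of order $\Lambda'$, except along the group orbit. Thus $\Sigma$ is normally hyperbolic for large $\Lambda'$.
\end{proof}

Fix a compact $O(d)$-invariant neighborhood $K$ of $\Sigma$ on which $\Phi$ is defined.

\begin{lem}\label{control}
$\Phi$ is a limit in $C^1(K)$ of time-one maps of fields of the form \eqref{typeI}. If the coefficients in Lemma \ref{model} are constant, then $\Phi$ is the time-one map of a field of the form \eqref{typeII}.
\end{lem}

\begin{proof}
By Lemma \ref{profile}(d), the coefficients in \eqref{typeII} can be prescribed arbitrarily up to any degree. This proves the second assertion.

Let $\mathcal S$ be the set of finite compositions of time-one maps of $\tau$-independent fields \eqref{typeI}. Running these fields one after another, with bump functions in $\tau$, shows that each element of $\mathcal S$ is the time-one map of a smooth $1$-periodic field \eqref{typeI}.

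The choice $g_k=b_kv$ gives the field $\sum_{j,k}b_k\varphi_j(r_k)^2z_j\p_{z_j}$. By Lemma \ref{profile}(c), $\mathcal S$ therefore contains every scaling $z_j\mapsto t_jz_j$ with all $t_j>0$.

Next take $g_n=bv^q$ and $g_k=0$ for $k<n$. Conjugate this field by the scaling with $t_j=a_j/\varphi_j(r_n)$. It follows that $\mathcal S$ contains the time-one map of
\begin{equation}\label{laurent}
b\sum_j\sum_{|\alpha|=q}\varphi_j(r_n)^2\,\frac{q!}{\alpha!}\,\frac{a^\alpha}{a_j}\,\Pi_j(z^\alpha)\,\p_{z_j}
\end{equation}
for every $b\in\R$ and $a\in(0,\infty)^{n+1}$.

Distinct Laurent monomials in $a$ are linearly independent functions. So the coefficient of each monomial lies in the linear span of the fields \eqref{laurent}. For $b=1$ and $q=p+1$, the coefficient of $a_0^p$ is $\cX_*$. For $\alpha_0=\alpha_j=0$, $j\ge1$ and $q=p+|\alpha|$, the coefficient of $a_0^pa^\alpha/a_j$ is a positive multiple of $\cX_{j\alpha}$.

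Thus the field of Lemma \ref{model} is a combination of finitely many fields whose flows, for both signs of time, lie in $\mathcal S$. The Lie--Trotter product formula gives the first assertion.
\end{proof}

We now return to the parabolic equation. Let $\cX$ be a field \eqref{typeI} or \eqref{typeII} whose time-one map $\Psi$ is defined on $K$. Take a closed ball $B\subset E$, centered at $0$, whose interior contains the trajectories from $K$ for $0\le\tau\le1$. Choose $g_\delta$ so that Lemma \ref{act}(c) holds on $B$. For small $\mu>0$, put
\begin{equation}\label{scales}
\e=\mu^{12},\qquad\delta=\mu^{16},\qquad\eta=e^{-2R}=\mu^{30},\qquad L=(\e T)^{-1/2}.
\end{equation}
Then $L\ge R^2$. With these exponents, the boundary force $\eta/\delta$ is smaller than the control $\e$ but larger than the errors $\eta^{1/2}$ and $\delta$. On $D=L\Omega$, consider
\begin{equation}\label{main}
u_t=\Delta u+f_0(u)+\e\delta\,g_\delta(\e t,u,\nabla u).
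\end{equation}
Its time $1/\e$-map becomes the time $T$-map on $\Omega$ after rescaling, and we also call it $P$. Let $\cD=\delta^{-1}D_R$, and let $\cD_j$ be the closed $j$-neighborhood of $\cD$.

\begin{lem}\label{reduce}
Along a sequence $\mu\to0$ there are $C^1$ embeddings $\Theta_0:B\times\cD_3\to X_D$ and maps $\widehat P:K\times\cD_2\to B\times\cD_3$ such that $P\Theta_0=\Theta_0\widehat P$ and $\|\widehat P-\Psi\times\id\|_{C^1}\to0$. The second component of $\widehat P(z,\zeta)$ is
\begin{equation}\label{drift}
\zeta+\frac{c_*}{\e\delta}\nabla W(\delta\zeta)+\tO(\mu^3).
\end{equation}
\end{lem}

\begin{proof}
{\it Step 1: linear estimates.} Put $Q_\xi=1-\chi_\xi\pi_\xi$. By Lemma \ref{wall}(b) and self-adjointness, $A_\xi$ is block diagonal with respect to $Q_\xi$, up to an operator of norm $\tO(\mu^{15})$. Together with \eqref{heat}, this gives the following estimates in $X_D$, for $t$ in bounded intervals:
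\begin{equation}\label{linear}
\begin{gathered}
e^{tA_\xi}\chi_\xi=\chi_\xi e^{tA}+\tO(\mu^{15})\ \text{ on }V\oplus V^u,\qquad
\pi_\xi e^{tA_\xi}=e^{tA}\pi_\xi+\tO(\mu^{15}),\\
\|Q_\xi e^{tA_\xi}Q_\xi\|\le Ce^{-\gamma t}+o(1).
\end{gathered}
\end{equation}
For the last estimate, use the $L^2$ decay on $[0,t-1]$ and the smoothing from $L^2$ to $X_D$ on $[t-1,t]$. The constant $C$ does not depend on $t$.

Fix $t_0$ such that $Ce^{-\gamma t_0}<\min(\varepsilon_1,1)/8$ and $\|e^{-t_0A}|_{V^u}\|\le1/2$. Let $\mu\to0$ through values for which $J=1/(\e t_0)$ is an integer.

{\it Step 2: coordinates.} For $\xi=\delta\zeta$, $z\in E$, $y\in V^u$ and $h\in X_D$, put
\begin{equation}\label{coord}
u=U_\xi+\delta\big(\chi_\xi(z+y)+Q_\xi h\big).
\end{equation}
Solve \eqref{main} with this datum from time $\tau/\e$ to time $\tau/\e+t_0$, and call the result $u'$. Let $\xi'=\delta\zeta'$ be the point near $\xi$ at which $\pi_{\xi'}(u'-U_{\xi'})$ has no $V^t$-component. With $w'=(u'-U_{\xi'})/\delta$, put $z'+y'=\pi_{\xi'}w'$ and $h'=Q_{\xi'}w'$. Then $u'$ is given by \eqref{coord} in the primed variables. We study the map
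\[
\mathcal T:(\tau,\zeta,z,y,h)\mapsto(\tau+\e t_0,\zeta',z',y',h')
\]
for bounded $z$ and $|y|,\|h\|\le1$.

To estimate $\mathcal T$ near a given point, translate $D$ so that this point has $\xi=0$, and let $|\zeta|\le1$. Write the solution as $U_0+\delta w(t)$. In the rest of this step, all remainders are estimated together with their first derivatives.

The maps $\xi\mapsto U_\xi,\chi_\xi,\pi_\xi$ have bounded first and second derivatives. So Lemma \ref{wall}(a) gives
\[
w(0)=\chi_0(v+y)+Q_0h+\tO(\mu^{15}),\qquad v=z-\zeta\cdot\nabla U\in V.
\]
The same expansion and the implicit function theorem show that $\zeta'$ is well defined and that
\begin{equation}\label{read}
z'-\zeta'\cdot\nabla U+y'=\pi_0w(t_0)+\tO(\mu^{15}),\qquad h'=Q_0w(t_0)+\tO(\mu^{15}).
\end{equation}
As long as $w$ is bounded, $|u|<1$ outside $B_0$. Hence
\begin{equation}\label{w}
w_t=A_0w+\delta^{-1}\beta'(U)e_0+\e\,\cG_\delta(\tau+\e t,w+e_0/\delta)+O(\delta),
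\end{equation}
where the last three terms are supported in $B_0$. The second term is $\tO(\mu^{14})$. By Lemma \ref{act}(a), the third is $O(\mu^4)$ in $L^\infty$ and $O(\mu^{12})$ in $L^1$. Duhamel's formula, \eqref{heat} and \eqref{linear} show that $w$ stays bounded on $[0,t_0]$ and that
\begin{equation}\label{rough}
(\zeta',z',y',h')=\big(\zeta,\ z,\ e^{t_0A}y,\ Q_0e^{t_0A_0}Q_0h\big)+O(\mu^4).
\end{equation}

{\it Step 3: an invariant graph.} Let $\mathcal T_0(\tau,\zeta,z,y,h)=(\tau+\e t_0,\zeta,z,e^{t_0A}y,0)$. Let $\vartheta(z,\zeta)$ be a cutoff with $|\nabla\vartheta|\le1$, equal to $1$ on $B\times\cD_3$ and to $0$ at distance at least $2$ from this set. On a torus we lift $\zeta$ to $\R^d$ and cut off only in $z$.

By \eqref{rough}, Lemma \ref{IM}(i) applies to $\mathcal T_0+\vartheta(\mathcal T-\mathcal T_0)$. It gives an invariant graph $(y,h)=(\sigma^u,\sigma^s)(\tau,\zeta,z)$. By uniqueness, the graph is $1$-periodic in $\tau$, and on a torus it is also periodic in $\zeta$.

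The induced map $\mathcal T^c$ of $(\tau,\zeta,z)$ is a diffeomorphism with derivative $\mathrm{Id}+O(\mu^4)$. In each chart, invariance reads
\[
\sigma^u=e^{-t_0A}\sigma^u\circ\mathcal T^c+O(\mu^4),\qquad
\sigma^s\circ\mathcal T^c=\vartheta\,Q_0e^{t_0A_0}Q_0\,\sigma^s+O(\mu^4).
\]
Taking suprema in these identities, and then in their derivatives, gives $\|\sigma\|_{C^1}=O(\mu^4)$.

Let $\Theta_0(z,\zeta)$ be the function \eqref{coord} with $(y,h)=\sigma(0,\zeta,z)$. This function determines $\xi$ up to $O(\delta)$. The orthogonality condition of Step 2 then recovers $(z,\zeta)$ from it exactly and smoothly. Thus $\Theta_0$ is an embedding.

{\it Step 4: the motion on the graph.} On the graph, $w(t)=\chi_0v+O(\mu^4)$ in $C^1$ with respect to $(\zeta,z)$. The $L^1$ bounds of Lemma \ref{act}(a) therefore let us replace the argument of $\cG_\delta$ in \eqref{w} by $v$. This changes $\pi_0w(t_0)$ by $O(\e\mu^4)=O(\mu^{16})$. With $v'=z'-\zeta'\cdot\nabla U$, we obtain from \eqref{linear} and \eqref{read}
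\begin{equation}\label{fine}
v'=v+\frac{t_0}\delta\,\Pi\big(\beta'(U)e_0\big)+\e\int_0^{t_0}\Pi\cG_\delta(\tau+\e t,v)\,dt+\tO(\mu^{15})
\end{equation}
in $C^1$. By Lemma \ref{act}(c),
\[
(z',\zeta')=\big(z+\e t_0\cX(\tau,z),\ \zeta\big)+o(\e)\quad\text{in }C^1.
\]
This is an Euler scheme with step $1/J$. Its first $J$ iterates from $K\times\cD_2$ stay in $B\times\cD_3$, and the $J$th iterate $\widehat P$ satisfies $\|\widehat P-\Psi\times\id\|_{C^1}\to0$.

Finally, evaluate \eqref{fine} at the center $\zeta=0$ of the chart. There $v=z$ is even, so the integral has no $V^t$-component. By \eqref{force}, each step therefore satisfies
\[
\zeta'-\zeta=c_*t_0\delta^{-1}\nabla W(\xi)+\tO(\mu^{15}).
\]
During $J$ steps, $\xi$ moves by at most $\delta$, so $\nabla W$ changes by $\tO(\eta\delta)$. Summing over the steps gives \eqref{drift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
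Choose $\Phi$ by Lemma \ref{model}. Choose $\cX$ by Lemma \ref{control}, so that $\Psi$ is close to $\Phi$ in $C^1(K)$. Then apply Lemma \ref{reduce} with $\mu$ small. After rescaling, \eqref{main} is an admissible equation on $\Omega$ of the required form.

Using a cutoff in $\zeta$, change $\widehat P$ outside $K\times\cD_1$ so that it equals $\Phi\times\id$ outside $K\times\cD_2$. On a torus, lift it to $K\times\R^d$ instead. Lemma \ref{IM}(ii) gives an invariant manifold, which we write as a normal graph over $\Sigma\times\R^d$. The induced diffeomorphism is as $C^1$-close to $G\times\id$ as we wish. Let $\Theta$ be the composition of $\Theta_0$ with the part of this graph over $\Sigma\times\cD\cong N\times F$. On a torus, this proves (i).

Suppose $\Omega$ has a boundary. By \eqref{drift}, $\zeta$ moves by $\tO(\mu^2)$ in one period. If $\zeta$ is within distance $1$ of $\p\cD$, Lemma \ref{wall}(c) shows that the outer normal component of this displacement has sign $\kappa$ and modulus at least $\mu^{2+o(1)}$. The signed distance from $\p\cD$ changes by this component up to $\tO(\mu^4)$. Hence no orbit leaves $\cD$ in the Dirichlet case, and no orbit enters $\cD$ in the Neumann case. This proves (i) and (ii).

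Under the assumption of (iii), choose all cutoffs invariant under the reflections. By uniqueness, both invariant graphs are then equivariant, and so is the reduced map. The point $q_0=(Z_0,0)$ is an isolated fixed point of the reflection group in $F$. The reduced map preserves the fixed point set of the group and moves points only slightly along $F$. It therefore preserves $N\times\{q_0\}$.
\end{proof}

\begin{cor}\label{cor}
In Theorem \ref{thmB}, let $K_0$ be a compact hyperbolic set of $G$ and let $\varepsilon_0$ be small. Then $P$ has a compact invariant subset of $\cM$ that has $G|_{K_0}$ as a topological factor.

In particular, for every $\Omega$ and $T$, and in each of the classes $f(t,u)$ and $f(u,|\nabla u|^2)$, the entropy of $P$ on the global attractor can be arbitrarily large. There are then non-wandering points $u$ such that no $P^mu$, $m\ge1$, is the image of $u$ under an isometry of $\Omega$.
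\end{cor}

\begin{proof}
Passing to inverses in the Neumann case, we may assume that $N\times F$ is forward invariant. Write the reduced map as $(y,q)\mapsto(G_q(y),H(y,q))$. Fix a small $r>0$, less than half the expansivity constant of $K_0$.

Let $y_*\in K_0$, and let $\mathcal B$ be the product over $i\in\mathbb Z$ of the closed $r$-balls around $G^iy_*$. By hyperbolicity, for every sequence $(q_i)$ in $F$ the recursion $y_{i+1}=G_{q_i}(y_i)$ has exactly one solution in $\mathcal B$. By uniqueness and compactness, this solution depends continuously on $(q_i)$ in the product topology.

Fix $m$ and $q_*\in F$. A sequence $(y_i)\in\mathcal B$ determines $(q_i)$ by $q_i=q_*$ for $i\le-m$ and $q_{i+1}=H(y_i,q_i)$ for $i\ge-m$. The composition of these two maps has a fixed point in $\mathcal B$ by the Schauder--Tychonoff theorem. Letting $m\to\infty$, we get a full orbit in $N\times F$ that $r$-shadows the orbit of $y_*$.

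The points with such an orbit, for some $y_*\in K_0$, form a compact invariant set. By expansivity, $y_*$ is unique and depends continuously on the point. This is the required factor map.

Taking $K_0$ to be a horseshoe with many branches makes the entropy large. Almost every point of an ergodic measure of positive entropy is recurrent, and hence non-wandering. Such a point cannot return to an isometric image of itself, since its orbit closure would then have zero entropy.
\end{proof}

\section{Concluding Remarks}

\noindent{\bf Remark 1.} The assumption $d\ge2$ enters through Lemma \ref{profile}. Each critical sphere of $U$ accounts for one eigenvalue of a radial problem, and this eigenvalue is matched with the degree of a spherical harmonic. In one dimension there are no such harmonics, and the kernel of a linearization has dimension at most two.

\medskip
\noindent{\bf Remark 2.} The manifolds constructed here are unstable, since $V^u\ne0$. This agrees with the generic convergence theorem for strongly monotone systems \cite{PT}. The solutions also change sign. For \eqref{per} with the Dirichlet condition on a ball this is necessary, because bounded nonnegative solutions are asymptotically periodic \cite{CP}.

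\medskip
\noindent{\bf Remark 3.} Both theorems realize a small perturbation of the given system, as in \cite{P95,DP}. Theorem \ref{thmB} has in addition the fibre $F$, which records the axis and the center of the solution, and closeness along $\cD$ is measured in a dilated metric. Part (iii) removes the fibre on balls, ellipsoids and the standard torus $\R^d/2\pi\mathbb Z^d$. We have not proved that it can be removed on every $\Omega$.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{profile}]
We construct $U$ from infinity inward, tune the kernel with delta potentials, and then replace these by smooth ones.

{\it Step 1: an oscillating tail.} Let $f_0$ be smooth and odd, with exactly one positive zero, $f_0(u)=-u$ on $[-1,1]$, and $f_0(u)=u$ for large $u$. Its primitive $F_0(u)=\int_0^uf_0$ is nonpositive exactly on an interval $[-u_*,u_*]$. For large $\rho$, let $U^\rho$ be the radial solution on $(0,\infty)$ that equals $\Gamma(r)/\Gamma(\rho)$ for $r\ge\rho$.

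By \eqref{energy} and Gronwall's inequality, $c/\rho\le\mathcal H\le C$ on $[\rho/2,\rho]$. In particular $U^\rho$ and its derivative are bounded there. On this interval, $|(U^\rho)'|\ge c\rho^{-1/2}$ where $|U^\rho|\le u_*$, and $|(U^\rho)''|\ge c$ where $|U^\rho|\ge u_*$. Hence every subinterval without critical points has length $O(\rho^{1/2})$. For large $\rho$ there are at least $n+2$ critical points, all nondegenerate.

At the outermost critical point, $F_0(U^\rho)=\mathcal H$ is positive and $O(\rho^{-1/2})$. So the outermost critical value has nonzero derivative in $\rho$ for some arbitrarily large $\rho$. Fix such a $\rho$, write $U=U^\rho$, and let $r_{-1}<r_0<\dots<r_n$ be the outermost critical points. Then
\[
\p_\rho U^\rho\ \text{is a decaying radial solution of the linearized equation and is nonzero at }r_n.\tag{A.1}
\]
By \eqref{energy}, $|U(r_{-1})|>\sup_{r\ge r_0}|U|$. Change the sign of $U$ if necessary, and choose $r_*\in(r_{-1},r_0)$ with $U(r_*)>\sup_{r\ge r_0}|U|$.

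{\it Step 2: the cap.} Use the variable $s=\log r$. Put $\phi_*=r^{d/2-1}U'$ and $\omega=\p_s\phi_*/\phi_*$. Fix a transcendental number $\omega_*>d/2$, and let $I=(r_*/4,r_*/2)$.

Redefine $U$ on $[0,r_*)$, keeping it unchanged near $r_*$, by prescribing a smooth $\omega$. We require $\omega$ to equal $d/2$ for $s\ll0$, to be nonincreasing for $r\le r_*/2$, and to equal $-\omega_*$ on $I$. Then $U'<0$ on $(0,r_*]$, and $U$ is an even quadratic polynomial near $0$.

The values above $U(r_*)$ are now taken only once. Define $f_0$ at these values by $f_0(U)=-\Delta U$. Extend $f_0$ smoothly beyond the range of $U$ so that $f_0(u)+u$ has compact support. Property (a) holds.

A function $r^{1-d/2}\phi(s)Y(\theta)$, with $Y$ a spherical harmonic of degree $m\ge1$, lies in $\ker A$ exactly when $\phi\in L^2(\R)$ and
\[
\p_s^2\phi+Q\phi=\nu^2\phi,\qquad Q=r^2f_0'(U),\qquad\nu=m+\tfrac d2-1.\tag{A.2}
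\]
Here $Q\to0$ as $s\to-\infty$, and $Q\to-\infty$ as $s\to\infty$. The function $\phi_*$ is an eigenfunction with $\nu=d/2$ and has $n+1$ zeros. By Sturm's theorem, exactly $n+1$ eigenvalues exceed $d^2/4$.

{\it Step 3: delta potentials.} Add $\sum_k2b_k\delta_{s_k}$ to $Q$, where $s_k=\log r_k$. Since $\phi_*(s_k)=0$, there are still exactly $n+1$ eigenvalues $\Lambda_0<\dots<\Lambda_n$ above $d^2/4$.

For $m=0$, let $\mathcal W(b)$ be the Wronskian of the solution regular at the origin and the decaying solution. It is a polynomial in $b$. If $\mathcal W(0)=0$, the two solutions are proportional at $b=0$, and (A.1) gives $\p_{b_n}\mathcal W(0)\ne0$. Thus $\mathcal W\not\equiv0$. Choose $l_0=1$ and even integers $0<l_1<\dots<l_n$ at which the leading homogeneous part of $\mathcal W$ is nonzero.

Let $M$ be a large even integer, $m_k=Ml_k$ and $\nu_k=m_k+d/2-1$. Let $\mathcal C$ be the cube $\{b:|b_k-\nu_k|\le1\text{ for all }k\}$. Then $\mathcal W\ne0$ on $\mathcal C$.

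For $b\in\mathcal C$, cut off $b_k^{1/2}e^{-b_k|s-s_k|}$ outside a fixed small neighborhood of $s_k$. The result has $L^2$ norm $1+o(1)$, and it satisfies the eigenvalue equation for $b_k^2$ with an error $O(1)$ in $L^2$. Hence $\Lambda_k=b_k^2+O(1)$.

The gaps between these eigenvalues are of order $M^2$. So the component of this function orthogonal to the $k$th eigenfunction is $O(M^{-2})$ in $L^2$. Testing its equation against itself shows that it is $O(M^{-1})$ in $H^1$. The normalized eigenfunctions therefore satisfy $\phi_j(s_k)=b_j^{1/2}\delta_{jk}+o(1)$. Fix $M$ so large that, on $\mathcal C$,
\[
|\Lambda_k^{1/2}-b_k|<\tfrac12,\qquad\det\big(\phi_j(s_k)^2\big)\ne0,\qquad\mathcal W\ne0.\tag{A.3}
\]

{\it Step 4: smoothing.} Choose $\hat g_k$ as in \eqref{abel} for $g_k(v)=2v/r_k$, $|v|\le1$. For small $\sigma>0$, replace $f_0$ by
\[
f_{b,\sigma}(u)=f_0(u)+\sigma^{1/2}\sum_kb_k\,\hat g_k\Big(\frac{u-u_k}\sigma\Big).
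\]
Write the solution with the same tail as $U+\sigma w$. Then $w=0$ for large $r$, and
\[
w''+\frac{d-1}rw'+\frac{f_0(U+\sigma w)-f_0(U)}\sigma+\sigma^{-1/2}\sum_kb_k\,\hat g_k\Big(\frac{U-u_k}\sigma+w\Big)=0.
\]
As in the proof of Lemma \ref{act}, for $|w|\le1$ the last term and its Lipschitz constant in $w$ are bounded in $L^1(dr)$. At $w=0$ this term tends weakly to zero as a measure, since $g_k(0)=0$. By Gronwall's inequality, $w\to0$ uniformly for $r\ge r_*/2$ and $b\in\mathcal C$. Consequently $U+\sigma w\to U$ in $C^2$, and
\[
f_{b,\sigma}'(U+\sigma w)\rightharpoonup f_0'(U)+\sum_k\frac{2b_k}{r_k}\,\delta_{r_k},
\]
with a uniform local $L^1$ bound. In the variable $s$, the limit is the potential of Step 3.

On $(r_*/2,r_*)$ the convergence of the solutions is in $C^\infty$. Join $U+\sigma w$ to $U$ there with a fixed cutoff, and redefine the nonlinearity at those values as in Step 2. The cap $r\le r_*/2$ is unchanged.

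The new potentials differ from $Q$ only on a fixed compact interval. On such an interval $H^1$ embeds compactly in $C^0$, so the operators in (A.2) converge in the norm resolvent sense. The eigenvalues, the eigenfunctions, the Wronskian and the critical radii all converge, uniformly in $b\in\mathcal C$.

Thus, for a fixed small $\sigma$, (A.3) holds for the smooth problems. By the Poincar\'e--Miranda theorem, some $b\in\mathcal C$ gives $\Lambda_k=\nu_k^2$ for all $k$. Rename the corresponding solution $U$ and its nonlinearity $-u+\beta(u)$. Step 2 and $\mathcal W\ne0$ give (b), and (A.3) gives the first part of (c).

The function $\phi_*$ has no zero in $(s_n,\infty)$. So $d^2/4$ is the largest Dirichlet eigenvalue on this half-line. Since $\nu_j>d/2$, it follows that $\phi_j(s_n)\ne0$. Choosing signs completes the proof of (c).

{\it Step 5: independence.} Put $\omega_j=(\omega_*^2+\nu_j^2-d^2/4)^{1/2}$ and $\lambda=\p_s\phi_j/\phi_j$. As $s\to-\infty$, $\lambda\to\nu_j\in(d/2,\omega_j)$. For $r\le r_*/2$, (A.2) and the choice of $\omega$ give
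\[
\p_s\omega+\omega^2<\p_s\lambda+\lambda^2=\p_s\omega+\omega^2+\nu_j^2-\tfrac{d^2}4\le\omega_j^2.
\]
By comparison for Riccati equations, $\omega<\lambda<\omega_j$. In particular $|\lambda|<\omega_j$ on $I$. Hence, on $I$,
\[
\phi_j=A_jt_j+B_jt_j^{-1},\qquad t_j=r^{\omega_j},\qquad A_jB_j\ne0.
\]
Up to a nonvanishing factor independent of $j$, the function $\ell\varphi_j$ equals
\[
L_j=\p_s\phi_j+\omega_*\phi_j=(\omega_*+\omega_j)A_jt_j+(\omega_*-\omega_j)B_jt_j^{-1}.
\]
Both coefficients are nonzero, because $\omega_j>\omega_*$.

The numbers $\omega_j^2$ are distinct monic linear polynomials over $\mathbb Q$ in the transcendental number $\omega_*^2$. So the $\omega_j$ are linearly independent over $\mathbb Q$, and the functions $t_j$ are algebraically independent.

A linear relation among the functions in (d) is therefore an identity
\[
\sum_j\phi_j\,p_j(L_0,\dots,L_n)=0
\]
between Laurent polynomials in independent variables $t_0,\dots,t_n$, with polynomials $p_j$. Fix $j$, and make the substitution $t_j\mapsto\mathrm{const}/t_j$ that exchanges the two terms of $L_j$. It fixes every $L_i$, and every $\phi_i$ with $i\ne j$. It changes $\phi_j$, since $\phi_j$ is not a multiple of $L_j$. Subtracting the two identities gives $p_j(L_0,\dots,L_n)=0$. The $L_i$ are algebraically independent, so $p_j=0$. This proves (d).
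\end{proof}

\end{document}
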